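\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\pr}{\mathsf{P}}
\newcommand{\ep}{\mathsf{E}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf The law of the iterated logarithm for negatively associated
random fields without maximal inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang (2006) gave a law of the iterated logarithm for weakly stationary
negatively associated random fields under the moment condition of the
independent case. His argument rests on inequalities for maximum partial
sums. We give a short, self-contained proof that needs no such inequality.
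The upper bound comes from Bernstein's inequality after rounding the index
twice. The lower bound comes from the central limit theorem and an
elementary inequality for the mean of a product, which also accounts for
covariances omitted in the earlier argument. A short proof that the moment
condition is necessary is included.
\end{abstract}

\section{Introduction and the laws of the iterated logarithm}

Random variables $\{Y_i\}$ are called negatively associated (NA) when
\begin{equation}\label{NA}
\Cov\{f(Y_i;i\in A),\,g(Y_j;j\in B)\}\le0
\end{equation}
for all disjoint finite index sets $A,B$ and all coordinatewise
non-decreasing $f,g$ for which the covariance is defined. The notion goes
back to Alam and Saxena (1981) and Joag-Dev and Proschan (1983). For NA
sequences, the central limit theorem is due to Newman (1984), and moment and
exponential inequalities to Su, Zhao and Wang (1997) and Shao (2000). Shao and
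Su (1999) proved the law of the iterated logarithm for strictly stationary NA
sequences with finite variance.

We consider fields $\{X_{\bm n};\bm n\in\mathbb N^d\}$ of identically
distributed variables and write $X=X_{\bm1}$, where $\bm1=(1,\dots,1)$. Put
$|\bm n|=n_1\cdots n_d$, $\|\bm n\|=n_1+\dots+n_d$ and
$[\bm n]=\{\bm i\in\mathbb N^d:\bm i\le\bm n\}$, the order being
coordinatewise. The notation $\bm n\to\infty$ means $\min_sn_s\to\infty$. A
box is a product of intervals of integers. For a finite set $A$ with $\#A$
elements, let $S(A)=\sum_{\bm i\in A}X_{\bm i}$, and let
$S_{\bm n}=S([\bm n])$. Finally,
$$\log x=\ln(x\vee e),\qquad a(x)=(2dx\log\log x)^{1/2},\qquad
\psi(x)=\frac{\log^{d-1}x}{\log\log x}.$$
For independent variables and $d\ge2$, the law of the iterated logarithm
(Wichura 1973) holds under the condition
\begin{equation}\label{mom}
\ep X=0\quad\mbox{and}\quad \ep X^2\psi(|X|)<\infty .
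\end{equation}
The purpose of this paper is to give a simple proof of the following main
theorem of Zhang (2006), and of its two companions.

\begin{theorem}\label{main}
Suppose that $d\ge2$, that $\{X_{\bm n}\}$ is NA, identically distributed and
weakly stationary, and that (\ref{mom}) holds. Put
$\Upsilon(\bm j-\bm i)=\Cov(X_{\bm i},X_{\bm j})$ and
$\sigma^2=\sum_{\bm h\in\mathbb Z^d}\Upsilon(\bm h)$. Then
$$\limsup_{\bm n\to\infty}\frac{S_{\bm n}}{a(|\bm n|)}=\sigma\quad a.s.$$
\end{theorem}

\begin{theorem}\label{nonstat}
Suppose that $d\ge2$, that $\{X_{\bm n}\}$ is NA and identically distributed,
and that (\ref{mom}) holds. Then
$\limsup_{\bm n\to\infty}|S_{\bm n}|/a(|\bm n|)\le(\ep X^2)^{1/2}$ a.s.
\end{theorem}

\begin{theorem}\label{nec}
Suppose that $d\ge1$ and that $\{X_{\bm n}\}$ is NA and identically
distributed. If $\limsup_{\bm n\to\infty}|S_{\bm n}|/a(|\bm n|)$ is finite
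with positive probability, then (\ref{mom}) holds.
\end{theorem}

Shao's comparison theorem for maximum partial sums is false for fields
(Bulinski and Suquet 2001). Zhang (2006) therefore builds maximal inequalities
from the symmetrization inequality of Zhang and Wen (2001) and an induction in
the manner of Utev and Peligrad (2003). He also uses Rosenthal's inequality,
two further almost sure bounds, and a normal approximation of Shao and Su
(1999). A different route is strong approximation (Bulinski and Shashkin 2006,
Cai 2011), but it requires higher moments and a rate of decay for the
covariances.

We use none of these results. For $d\ge2$, condition (\ref{mom}) allows the
variables in a box of volume $N$ to be truncated at a small multiple of
$a(N)/\log N$. At this level Bernstein's inequality can pay for a union bound
over all $N$ indices, so that chaining with two links suffices. As in Zhang
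(2006), the constant $\sigma$ is obtained by grouping the variables into cubes.

For the lower bound we follow de Acosta (1983): a box is cut into about
$\log\log N$ blocks, and each block is required to make a deviation of central
limit size. We follow Shao and Su (1999) in summing the covariance errors over
scales. When $d\ge2$, these errors are summable for blocks that differ in every
coordinate, but need not be for blocks that share a coordinate.
Lemma \ref{product} shows that the latter cause only a small \emph{relative}
error.\footnote{Such blocks are missing from the estimate of $J_{\bm k,1}$ in
Zhang (2006), which keeps only pairs of sites separated in all $d$ coordinates.
For a Gaussian NA field with independent rows and strictly negative
correlations within each row, the covariances kept are all zero, although
distinct blocks remain correlated.}

Section 2 contains three elementary inequalities, and Section 3 the proofs of
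the theorems. The only limit theorems we quote are Lindeberg's theorem for
independent variables and the first Borel--Cantelli lemma.

\section{Exponential inequalities and covariance inequalities}

The following facts are immediate from (\ref{NA}). Non-decreasing functions of
disjoint subfamilies of an NA family $\{Y_i\}$ are NA, and so is $\{-Y_i\}$.
Distinct members have non-positive covariance, so
$\Var\sum Y_i\le\sum\Var Y_i$. If the functions $f_i\ge0$ are all
non-decreasing or all non-increasing, then
\begin{equation}\label{prod}
\ep\prod_if_i(Y_i)\le\prod_i\ep f_i(Y_i).
\end{equation}

The first two lemmas are standard, and we include their short proofs.
Lemma \ref{bern} gives two forms of the inequality of Bennett (1962).
Lemma \ref{lip} is a covariance inequality of the type found in Newman (1984)
and Bulinski and Shabanovich (1998).

\begin{lemma}\label{bern}
Let $y,V>0$, and let $Y_1,\dots,Y_n$ be NA with $Y_i\le y$, $\ep Y_i\le0$ and
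$\sum\ep Y_i^2\le V$. Then, for $x>0$,
\begin{align}
\pr\Big(\sum Y_i\ge x\Big)&\le\exp\Big\{-\frac{x^2}{2(V+xy)}\Big\},\label{b1}\\
\pr\Big(\sum Y_i\ge3y\Big)&\le(V/y^2)^3.\label{b2}
\end{align}
\end{lemma}

\pf{Proof} The function $g(u)=(e^u-1-u)/u^2$ is increasing. Hence
$\ep e^{\lambda Y_i}\le1+\lambda^2g(\lambda y)\ep Y_i^2$ for $\lambda>0$, and
(\ref{prod}) gives
$$\pr\Big(\sum Y_i\ge x\Big)\le\exp\{-\lambda x+\lambda^2g(\lambda y)V\}.$$
For (\ref{b1}), take $\lambda=x/(V+xy)$ and use $g(u)\le1/(2(1-u))$ on $[0,1)$.
For (\ref{b2}), take $x=3y$ and $e^{\lambda y}=1+3y^2/V$. The bound is then at
most $e^3(1+3y^2/V)^{-3}\le(V/y^2)^3$. \qed

\begin{lemma}\label{lip}
Let $\{Y_i\}$ be NA and square integrable, and let $A,B$ be disjoint finite
sets. If $f=f(Y_i;i\in A)$ and $g=g(Y_j;j\in B)$ are real functions that are
$1$-Lipschitz in each coordinate, then
$$|\Cov(f,g)|\le\sum_{i\in A}\sum_{j\in B}|\Cov(Y_i,Y_j)|.$$
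\end{lemma}

\pf{Proof} Put $U=\sum_AY_i$ and $W=\sum_BY_j$. Since $U\pm f$ and $W\pm g$
are non-decreasing,
$$2\Cov(U,W)\pm2\Cov(f,g)=\Cov(U+f,W\pm g)+\Cov(U-f,W\mp g)\le0.$$
Thus $|\Cov(f,g)|\le-\Cov(U,W)$. \qed

The next lemma is a partial converse to (\ref{prod}). It is in the spirit of
the inequalities of Suen (1990) and Janson (1998), which assume exact
independence between non-neighbours in a graph. Here we use negative
association instead.

\begin{lemma}\label{product}
Let $\{\xi_u;u\in U\}$ be $M$ NA variables with values in $[0,1]$ and
$\ep\xi_u\ge p>0$. Let $\sim$ be a reflexive symmetric relation on $U$ under
which each element is related to at most $D$ elements, itself included. Put
$$c_{uv}=|\Cov(\xi_u,\xi_v)|,\qquad\eta=\sum_{u\ne v}c_{uv},\qquad
\delta=\sum_{u\not\sim v}c_{uv},$$
where the sums are over ordered pairs. Then
$$\ep\prod_{u\in U}\xi_u\ge p^M-p^{M-2D}\eta-M^2\delta.$$
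\end{lemma}

\pf{Proof} Replacing $\xi_u$ by $p\xi_u/\ep\xi_u$ increases neither the product
nor $\eta$ nor $\delta$, so we assume $\ep\xi_u=p$. Write
$\pi(A)=\prod_{v\in A}\xi_v$. Fix $A\subset U$ and $u\in U\setminus A$, and put
$$R=\{v\in A:v\sim u\},\qquad F=A\setminus R,\qquad
F_v=\{w\in F:w\not\sim v\}\quad(v\in R).$$
The function
$$G=\sum_{v\in R}\xi_v\,\pi(F_v)+\sum_{w\in F}\xi_w-\pi(A)$$
is non-decreasing on $[0,1]^A$. Indeed, its derivative in $\xi_v$, $v\in R$, is
$\pi(F_v)-\pi(A\setminus\{v\})\ge0$, and its derivative in $\xi_w$, $w\in F$,
is at least $1-\pi(A\setminus\{w\})\ge0$. So $\Cov(\xi_u,G)\le0$, which gives
$$\Cov(\xi_u,\pi(A))\ge\sum_{v\in R}\Cov\big(\xi_u,\xi_v\pi(F_v)\big)-\delta.$$
For $v\in R$, Lemma \ref{lip} and (\ref{prod}) give
\begin{align*}
\Cov\big(\xi_u,\xi_v\pi(F_v)\big)
&=-c_{uv}\,\ep\pi(F_v)+\Cov\big((\xi_u-p)\xi_v,\ \pi(F_v)\big)\\
&\ge-c_{uv}\,p^{\#F_v}-\delta,
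\end{align*}
because no element of $F_v$ is related to $u$ or $v$. Every other element of
$A\cup\{u\}$ is related to one of them, so $\#F_v\ge\#A+1-2D$. As
$\#R+1\le M$, we obtain
$$\ep\pi(A\cup\{u\})\ge p\,\ep\pi(A)-p^{\#A+1-2D}\sum_{v\in A}c_{uv}-M\delta.$$
Now start from $A=\emptyset$ and add the elements of $U$ one at a time.
Multiplying the inequality at each step by $p^{M-\#A-1}\le1$ and summing proves
the lemma. \qed

\section{Proofs of the theorems}

We first prove an upper bound that serves both Theorem \ref{main} and
Theorem \ref{nonstat}, and then a central limit theorem.

\begin{lemma}\label{upper}
Assume the conditions of Theorem \ref{nonstat}. Let $m\ge1$ be a power of $2$,
and let $\tau\ge0$ satisfy $\ep S(I)^2\le\tau^2m^d$ for every cube $I$ of side
$m$. Then
$$\limsup_{\bm n\to\infty}|S_{\bm n}|/a(|\bm n|)\le\tau\quad a.s.$$
\end{lemma}

\pf{Proof} The assumptions also hold for $\{-X_{\bm n}\}$, so it is enough to
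bound $S_{\bm n}$ from above. Fix $\epsilon>0$. For $\bm k\in\mathbb N^d$ put
$$Q=[(2^{k_1},\dots,2^{k_d})],\quad j=\|\bm k\|,\quad N=2^j,\quad
\alpha=a(N),\quad b=\epsilon\alpha/j.$$
All asymptotic relations below are uniform as $j\to\infty$. In particular,
$\alpha^2\sim2dN\ln j$. At most $j^{d-1}$ indices $\bm k$ correspond to a given
$j$, so probabilities of order $O(j^{-c})$ with $c>d$ are summable over $\bm k$.

\smallskip
\emph{Step 1: the values above $b$.} We show that almost surely, for all but
finitely many $\bm k$,
\begin{equation}\label{tail}
\sum_{\bm i\in Q}(X_{\bm i}-b)^+\le4\epsilon\alpha.
\end{equation}
The sum of $j^{d-1}2^j$ over those $j$ with $\epsilon a(2^j)<x$ is comparable to
its last term, and so is $O(x^2\psi(x))$. Hence, by (\ref{mom}),
$$\sum_{\bm k}\pr\Big(\max_{\bm i\in Q}X_{\bm i}>\epsilon\alpha\Big)
\le\sum_jj^{d-1}2^j\,\pr\big(X>\epsilon a(2^j)\big)<\infty.$$
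It therefore suffices to prove (\ref{tail}) with the summands replaced by the NA
variables $Z_{\bm i}=(X_{\bm i}-b)^+\wedge\epsilon\alpha$. Since $\psi$ is
non-decreasing and $\log b\asymp j$, condition (\ref{mom}) gives
$$N\,\ep X^2I\{X>b\}=o(N/\psi(b))=o(j^{1-d}\alpha^2).$$
Consequently
$$\sum_Q\Var Z_{\bm i}=o(j^{1-d}\alpha^2),\qquad
\sum_Q\ep Z_{\bm i}=o(j^{1-d}\alpha^2/b)=o(\alpha).$$
Applying (\ref{b2}) to $Z_{\bm i}-\ep Z_{\bm i}$ with $y=\epsilon\alpha$, we get
$\pr(\sum_QZ_{\bm i}\ge4\epsilon\alpha)=O(j^{3-3d})$. As $3d-3>d$, (\ref{tail})
follows from the Borel--Cantelli lemma.

\smallskip
\emph{Step 2: the truncated sums.} Put $Y_{\bm i}=X_{\bm i}\wedge b$,
$T_{\bm n}=\sum_{\bm i\le\bm n}Y_{\bm i}$ and $\beta=1+\ep X^2$. The $Y_{\bm i}$
are NA, with $Y_{\bm i}\le b$, $\ep Y_{\bm i}\le0$ and
$\ep Y_{\bm i}^2\le\beta$.

Let $\bm n$ range over the set where $2^{k_s-1}<n_s\le2^{k_s}$ for all $s$. For
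an integer $r\ge1$, form $\bm n^{(r)}$ by rounding each $n_s$ down to a multiple
of $2^{k_s-r}$; this leaves $n_s$ unchanged if $k_s\le r$. Then $\bm n^{(r)}$
takes at most $2^{rd}$ values, and
$$|\bm n^{(r)}|\ge2^{-d}N,\qquad
\#\big([\bm n]\setminus[\bm n^{(r)}]\big)\le d2^{-r}N.$$
Fix $r$ with $\epsilon^22^r\ge3d\beta$, and define the integer $q$ by
$j\le2^q<2j$. We consider only those $\bm k$ whose coordinates are so large that
$q\ge r$ and $m$ divides each $2^{k_s-r}$. Put $\bm n'=\bm n^{(r)}$ and
$\bm n''=\bm n^{(q)}$. Then $\bm n'\le\bm n''\le\bm n$, and $\bm n''$ determines
$\bm n'$. We apply (\ref{b1}) to each term of
$$T_{\bm n}=T_{\bm n'}+(T_{\bm n''}-T_{\bm n'})+(T_{\bm n}-T_{\bm n''}).$$

(i) The box $[\bm n']$ is a disjoint union of cubes of side $m$. The sums of the
$Y_{\bm i}$ over these cubes are NA, have non-positive means, and are at most
$y=m^db$. For large $j$, each has $L^2$ norm at most
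$$\tau m^{d/2}+m^d\|(X-b)^+\|_2\le(\tau+\epsilon)m^{d/2}.$$
Take $V=(\tau+\epsilon)^2|\bm n'|$ and $x=(\tau+2\epsilon)a(|\bm n'|)$. Then
$xy=O(\alpha^2/j)=o(V)$. Since $\bm n'$ takes a bounded number of values,
$$\pr\big(T_{\bm n'}\ge(\tau+2\epsilon)a(|\bm n'|)\mbox{ for some }\bm n\big)
\le j^{-d(\tau+2\epsilon)^2/(\tau+\epsilon)^2+o(1)}.$$

(ii) There are at most $(2j)^d$ sums $T_{\bm n''}-T_{\bm n'}$. Take
$V=d2^{-r}N\beta$, $x=\epsilon\alpha$ and $y=b$. Again $xy=o(V)$, and
$x^2/(2V)\sim\epsilon^22^r\beta^{-1}\ln j\ge3d\ln j$. Hence
$$\pr\big(T_{\bm n''}-T_{\bm n'}\ge\epsilon\alpha\mbox{ for some }\bm n\big)
\le(2j)^dj^{-3d+o(1)}.$$

(iii) There are at most $2^j$ sums $T_{\bm n}-T_{\bm n''}$. Take $V=dN\beta/j$,
$x=2\epsilon\alpha$ and $y=b$. This time $V=o(xy)$, and $x/(2y)=j$. Hence
$$\pr\big(T_{\bm n}-T_{\bm n''}\ge2\epsilon\alpha\mbox{ for some }\bm n\big)
\le2^je^{-j+o(j)}.$$

All three bounds are summable over $\bm k$. Together with (\ref{tail}), they show
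that almost surely, once $\min_sn_s$ is large enough,
$$S_{\bm n}\le(\tau+2\epsilon)a(|\bm n|)+7\epsilon\alpha.$$
Since $\alpha\le a(2^d|\bm n|)\sim2^{d/2}a(|\bm n|)$ and $\epsilon$ is arbitrary,
the lemma follows. \qed

The next lemma is Newman's (1984) central limit theorem. We repeat his argument,
since our field is only weakly stationary.

\begin{lemma}\label{clt}
Under the conditions of Theorem \ref{main},
$\Gamma:=\sum_{\bm h}|\Upsilon(\bm h)|<\infty$. Along any sequence of boxes $B$
whose shortest side tends to infinity, $\ep S(B)^2/\#B\to\sigma^2$ and
$S(B)/\sqrt{\#B}$ converges in distribution to $N(0,\sigma^2)$.
\end{lemma}

\pf{Proof} Let $B$ have sides $m_1,\dots,m_d$, and let $B'$ be its translate by
$(z_1m_1,\dots,z_dm_d)$, where $\bm z\in\mathbb Z^d$. Counting pairs of sites
gives
\begin{equation}\label{cov}
\frac{\Cov(S(B),S(B'))}{\#B}
=\sum_{\bm h}\Upsilon(\bm h)\prod_{s=1}^d
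\Big(1-\Big|\frac{h_s}{m_s}-z_s\Big|\Big)^+.
\end{equation}
For $\bm z=\bm0$ the left side is non-negative, while $\Upsilon(\bm h)\le0$ for
$\bm h\ne\bm0$. Monotone convergence gives $\Gamma\le2\ep X^2$, and dominated
convergence then gives $\ep S(B)^2/\#B\to\sigma^2$.

Fix $m$, and put $\sigma_m^2=m^{-d}\ep S_{m\bm1}^2$. Fill $B$, except for
$o(\#B)$ sites, with disjoint cubes $I_i$ of side $m$, and let
$W_i=S(I_i)/\sqrt{\#B}$. Then $S(B)/\sqrt{\#B}-\sum W_i\to0$ in $L^2$. Thus
$\ep(\sum W_i)^2\to\sigma^2$, whereas $\sum\ep W_i^2\to\sigma_m^2$. Because the
$X_{\bm n}$ are identically distributed, the variables $S(I_i)^2$ are uniformly
integrable. Lindeberg's theorem therefore gives
$\prod_i\ep e^{{\rm i}tW_i}\to e^{-\sigma_m^2t^2/2}$. Splitting off one factor at
a time and applying Lemma \ref{lip} to real and imaginary parts, we find
$$\Big|\ep e^{{\rm i}t\sum W_i}-\prod_i\ep e^{{\rm i}tW_i}\Big|
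\le-4t^2\sum_{i<l}\Cov(W_i,W_l)\longrightarrow2t^2(\sigma_m^2-\sigma^2).$$
Letting $m\to\infty$, so that $\sigma_m\to\sigma$, completes the proof. \qed

\pf{Proof of Theorem \ref{main}} Lemma \ref{upper} with $\tau=\sigma_m$ and
$m\to\infty$ yields
\begin{equation}\label{up}
\limsup_{\bm n\to\infty}|S_{\bm n}|/a(|\bm n|)\le\sigma\quad a.s.
\end{equation}
This settles the case $\sigma=0$. For the lower bound we may thus assume
$\sigma=1$.

Fix $t>0$ and an integer $\theta\ge2$. Put
$$\phi(x)=(x-t)^+\wedge1,\qquad p=1-\Phi(t+1),$$
where $\Phi$ is the standard normal distribution function. Since
$\int\phi\,d\Phi>p$, Lemma \ref{clt} shows that
$\ep\phi(S(B)/\sqrt{\#B})\ge p$ for every box $B$ whose sides are all long
enough.

For a large integer $L$, let
$$M=L^d,\qquad K=\lceil(2/p)^{M/d}\rceil,\qquad
\mathcal K=\{K+1,\dots,2K\}^d.$$
For $\bm k\in\mathcal K$, consider the disjoint boxes and the events
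$$C_{\bm k}=\mathbb N^d\cap\prod_{s=1}^d\big(L\theta^{k_s},L\theta^{k_s+1}\big],
\qquad A_{\bm k}=\big\{S(C_{\bm k})\ge t\sqrt{M\,\#C_{\bm k}}\big\}.$$
We claim that
\begin{equation}\label{div}
\sum_{\bm k\in\mathcal K}\pr(A_{\bm k})\to\infty\quad\mbox{as }L\to\infty.
\end{equation}

Cut $C_{\bm k}$ into $M$ congruent blocks $B_{\bm u}$, indexed in the natural way
by $\bm u\in\{1,\dots,L\}^d$. Their sides are $m_s=(\theta-1)\theta^{k_s}$. The
variables $\xi_{\bm u}=\phi(S(B_{\bm u})/\sqrt{\#B_{\bm u}})$ are NA, take values
in $[0,1]$, and have means at least $p$. If they are all positive, then
$A_{\bm k}$ occurs. Write $\bm u\sim\bm v$ when $u_s=v_s$ for at least one $s$.
Lemma \ref{product} applies with $D=dL^{d-1}$ and gives
\begin{equation}\label{one}
\pr(A_{\bm k})\ge\ep\prod_{\bm u}\xi_{\bm u}
\ge p^M-p^{M-2D}\eta_{\bm k}-M^2\delta_{\bm k},
\end{equation}
where $\eta_{\bm k},\delta_{\bm k}$ are the covariance sums of that lemma.

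To sum these over $\bm k$, let $\bm z=\bm v-\bm u$ have $\nu\ge1$ non-zero
coordinates. By Lemma \ref{lip} and (\ref{cov}),
$$|\Cov(\xi_{\bm u},\xi_{\bm v})|\le\sum_{\bm h}|\Upsilon(\bm h)|
\prod_{s=1}^d\Big(1-\Big|\frac{h_s}{m_s}-z_s\Big|\Big)^+.$$
The $s$th factor depends on $\bm k$ only through $k_s$. If $z_s=0$, its sum over
$k_s$ is at most $K$. If $z_s\ne0$, the factor is at most $|h_s|/m_s$, and it
vanishes unless $|h_s|/m_s\le L$. Since $m_s$ grows geometrically with ratio
$\theta\ge2$, its sum over $k_s$ is then at most $2L$. Therefore
$$\sum_{\bm k\in\mathcal K}|\Cov(\xi_{\bm u},\xi_{\bm v})|
\le\Gamma(2L)^\nu K^{d-\nu}.$$
Now $2L\le K$ for large $L$, and $\nu=d$ when $\bm u\not\sim\bm v$. Hence
$$\sum_{\bm k}\eta_{\bm k}\le2\Gamma LM^2K^{d-1},\qquad
\sum_{\bm k}\delta_{\bm k}\le2^d\Gamma M^3,$$
and (\ref{one}) gives
$$\sum_{\bm k\in\mathcal K}\pr(A_{\bm k})
\ge p^MK^d\Big(1-\frac{2\Gamma LM^2p^{-2D}}{K}\Big)-2^d\Gamma M^5.$$
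Here $p^MK^d\ge2^M$. The bracket tends to $1$, because $K$ grows exponentially
in $M$ while $D=o(M)$. This proves (\ref{div}).

The sums $S(C_{\bm k})$ are NA, so by (\ref{prod}) and (\ref{div}),
$$\pr\Big(\bigcap_{\bm k\in\mathcal K}A_{\bm k}^c\Big)
\le\exp\Big\{-\sum_{\bm k\in\mathcal K}\pr(A_{\bm k})\Big\}\to0.$$
Thus, almost surely, there are infinitely many $L$ for which some $A_{\bm k}$
occurs. For such $L$ and $\bm k$, let $\bm n$ be the upper corner of $C_{\bm k}$.
Then $\bm n\to\infty$ as $L\to\infty$, and
$$\#C_{\bm k}=(1-1/\theta)^d|\bm n|,\qquad
d\log\log|\bm n|\sim d\ln K\sim M\ln(2/p).$$
By inclusion and exclusion, $S_{\bm n}-S(C_{\bm k})$ is a signed sum of $2^d-1$
partial sums $S_{\bm l}$, where $\bm l\to\infty$ and
$|\bm l|\le|\bm n|/\theta$. For these,
$a(|\bm l|)\le\theta^{-1/2}a(|\bm n|)$. Using (\ref{up}), we conclude that
$$\limsup_{\bm n\to\infty}\frac{S_{\bm n}}{a(|\bm n|)}
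\ge\frac{t\,(1-1/\theta)^{d/2}}{\sqrt{2\ln(2/p)}}-\frac{2^d}{\sqrt\theta}
\quad a.s.$$
Since $2\ln(2/p)\sim t^2$ as $t\to\infty$, the right side tends to $1$ as $t$
and $\theta$ tend to infinity through the integers. \qed

\pf{Proof of Theorem \ref{nonstat}} Take $m=1$ and $\tau^2=\ep X^2$ in
Lemma \ref{upper}. \qed

\pf{Proof of Theorem \ref{nec}} Each $X_{\bm n}$ with $\bm n\ge2\cdot\bm1$ is a
signed sum of $2^d$ neighbouring partial sums. So there are $c,m$ such that, with
some probability $\rho>0$, we have $|X_{\bm n}|\le ca(|\bm n|)$ for all
$\bm n\ge m\bm1$. By (\ref{prod}), for either choice of sign,
$$\rho\le\prod_{\bm n\ge m\bm1}\pr\big(\pm X\le ca(|\bm n|)\big)
\le\exp\Big\{-\sum_{\bm n\ge m\bm1}\pr\big(\pm X>ca(|\bm n|)\big)\Big\}.$$
Hence $\sum_{\bm n\ge m\bm1}\pr(|X|>ca(|\bm n|))<\infty$. For large $y$, the
number of $\bm n\ge m\bm1$ with $|\bm n|\le y$ is of order $y\log^{d-1}y$. The
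number with $ca(|\bm n|)<x$ is therefore of order $x^2\psi(x)$, and it follows
that $\ep X^2\psi(|X|)<\infty$.

In particular, $\ep|X|<\infty$. Truncating at $\pm b$ and bounding the variance of
the truncated sum, we get
$$\ep\big|S_{\bm n}/|\bm n|-\ep X\big|\le b|\bm n|^{-1/2}+2\ep(|X|-b)^+.$$
So $S_{\bm n}/|\bm n|\to\ep X$ in probability. By assumption,
$S_{\bm n}/|\bm n|\to0$ on an event of positive probability. Hence $\ep X=0$.
\qed

\end{document}
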